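\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newcommand{\OR}{\mathrm{OR}}
\newcommand{\pow}{\mathcal{P}}
\newcommand{\her}{\mathcal{H}}
\newcommand{\rest}{\!\upharpoonright\!}
\DeclareMathOperator{\crit}{cr}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\lh}{lh}
\DeclareMathOperator{\rg}{rg}

\swapnumbers
\theoremstyle{plain}
\newtheorem{tm}{Theorem}[section]
\newtheorem{lem}[tm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[tm]{Definition}
\newtheorem{fact}[tm]{Fact}
\newtheorem{rem}[tm]{Remark}

\title{A short proof of Schlutzenberg's theorem on\\
$\Sigma_1$-definability at limits of measurables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\kappa$ be a limit of measurable cardinals. Schlutzenberg proved that a
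$\Sigma_1(V_\kappa\cup\OR)$ relation cannot wellorder more than $\kappa$ many
subsets of $\kappa$, that it cannot map a club of $\kappa^+$ injectively into
$\pow(\kappa)$, and that the $\Sigma_1(V_\kappa\cup\OR)$ subsets of
$\pow(\kappa)$ have the perfect set property. We give a short proof of all
three statements, for every cofinality of $\kappa$. Instead of iterating many
measures, we compose the iteration maps of single measures, viewed as
$\Delta_0$-elementary maps from $V$ to $V$. One inequality shows both that
infinite compositions exist and that they fix the ordinal parameters.
\end{abstract}

\section{Introduction}\label{sec:intro}

This note concerns a cardinal $\kappa$ which is a limit of measurables, and
sets which are $\Sigma_1$-definable from ordinals and elements of $V_\kappa$.
Schlutzenberg \cite[Theorem 3.3]{S} showed that none of the following objects
has such a definition:
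\begin{enumerate}
\item[--] a family of more than $\kappa$ subsets of $\kappa$ into which
${}^{\cof(\kappa)}\kappa$ has no perfect embedding,
\item[--] a wellorder of more than $\kappa$ subsets of $\kappa$,
\item[--] a relation whose restriction to some club $C\subseteq\kappa^+$ is an
injection $C\to\pow(\kappa)$.
\end{enumerate}
The second item settled Questions 10.3 and 10.4 of L\"ucke and M\"uller
\cite{LM}. We reprove the whole result as Theorem~\ref{tm:main}, assuming only
textbook facts about the iteration of one normal measure.

The proof in \cite{S}, the only earlier one of which we are aware, moves a
subset of $\kappa$ by linear iterations which use infinitely many measures.
Most of the effort goes into showing that these iterations can be made to fix
the ordinal parameters. This takes a commutation theorem for copied iterations
\cite[Lemma 2.10]{S}, and then a fixed point theorem \cite[Lemma 2.12]{S},
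proved by absorbing iterations into universal ones. The wellorder argument
also needs an instance of normalization, in order to factor one iteration
through another.

We use none of these tools, nor the wellfoundedness of iterations with more
than one measure. To preserve $\Sigma_1$ statements, a map need only be
$\Delta_0$-elementary from $V$ to $V$, and such maps can be composed as they
stand, with no copying. In \S\ref{sec:comp} we compose transfinite sequences of
single-measure iteration maps in this way. We show that on any given ordinal,
the composition agrees with a composition of finitely many of its terms.

In \S\ref{sec:wo} we deduce the theorem. For wellorders, compositions of length
$\omega$ suffice, whatever the cofinality of $\kappa$, and the factorization
that we need holds by definition. The perfect embedding takes one more short
lemma. We end with a question in \S\ref{sec:questions}. The other results of
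\cite{S}, such as those on mice and on $I_2$, are not treated here.

\subsection{Notation}

We work in ZFC. \emph{Throughout, $\kappa$ is a limit of measurable cardinals};
in particular $|V_\kappa|=\kappa$. A set is $\Sigma_1(P)$ if some $\Sigma_1$
formula defines it over $V$ from finitely many parameters in $P$. For distinct
sets of ordinals $Y,Z$, we write $\Delta(Y,Z)$ for the least element of their
symmetric difference.

Let $\eta=\cof(\kappa)$. The basic neighbourhoods of $x\in{}^\eta\kappa$ are
given by fixing $x\rest\alpha$ for some $\alpha<\eta$, and those of
$X\in\pow(\kappa)$ by fixing $X\cap\gamma$ for some $\gamma<\kappa$. As in
\cite{LM}, a \emph{perfect embedding} $\iota:{}^\eta\kappa\to\pow(\kappa)$ is
a homeomorphism onto its range.

A \emph{$\Delta_0$-embedding} is a $\Delta_0$-elementary map $\pi:V\to V$. An
elementary embedding of $V$ into a transitive class is an example. A
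$\Delta_0$-embedding $\pi$ is injective and is strictly increasing on $\OR$,
and $\varphi(\vec x)$ implies $\varphi(\pi(\vec x))$ for every $\Sigma_1$
formula $\varphi$. In particular, $\rank(\pi(x))=\pi(\rank(x))$. If $\pi$ fixes
all ordinals below $\delta$, then $\pi(x)\cap\delta=x\cap\delta$ for all $x$,
and an induction on rank shows that $\pi$ fixes $V_\delta$ pointwise.

\section{Compositions of Iteration Maps}\label{sec:comp}

\subsection{A Single Measure}

Let $U$ be a normal measure on $\mu$. We write $i^U_\lambda:V\to M^U_\lambda$
for the $\lambda$th iterated ultrapower of $V$ by $U$, with $M^U_\lambda$
transitive. For a finite set $a$ of ordinals, $U^a$ is the Fubini power of $U$
on ${}^a\mu$, which is a $\mu$-complete ultrafilter. A
\emph{$(U,\lambda)$-function} is a function with domain ${}^a\mu$ for some
finite $a\subseteq\lambda$. For the following, see \cite{Kunen70} or
\cite[Chapter 19]{Jech}.

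\begin{fact}\label{fact:single}
Let $\lambda>0$, and omit the superscript $U$.
\begin{enumerate}
\item\label{f:crit} $\crit(i_\lambda)=\mu$ and $i_\lambda(\mu)\geq\lambda$.
\item\label{f:rep} There is a map $f\mapsto[f]$ from the
$(U,\lambda)$-functions onto $M_\lambda$, uniformly definable from $U,\lambda$,
which sends constant functions with value $x$ to $i_\lambda(x)$ and has the
following property. If $f,g$ have domains ${}^a\mu,{}^b\mu$, then
\[ [f]\in[g]\iff f(u\rest a)\in g(u\rest b)
\text{ for $U^{a\cup b}$-almost all }u, \]
and likewise for equality.
\item\label{f:bound} If $\nu$ is inaccessible and $\mu,\lambda,\gamma<\nu$,
then $i_\lambda(\gamma)<\nu$.
\item\label{f:add} $i_\lambda\circ i_\tau=i_{\lambda+i_\lambda(\tau)}$ for
every ordinal $\tau$.
\end{enumerate}
\end{fact}

Here part~\ref{f:bound} comes from counting the functions in part~\ref{f:rep},
and part~\ref{f:add} from applying $i_\lambda$ to the statement
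``$y=i^U_\tau(x)$''.

\subsection{Multiple Measures}

\begin{dfn}
A \emph{step} is a map $j=i^U_\lambda$, where $U$ is a normal measure on some
$\mu<\kappa$ and $0<\lambda<\kappa$. We treat $j$ as a set by identifying it
with the pair $(U,\lambda)\in V_\kappa$. For steps $j,k$, write $j\ll k$ iff
$j\in V_{\crit(k)}$. A \emph{chain} is a sequence
$\langle j_\alpha\rangle_{\alpha<\tau}$ of steps with $j_\alpha\ll j_\beta$
whenever $\alpha<\beta<\tau$. A step or chain is \emph{above $\delta$} iff all
the critical points involved exceed $\delta$.\hfill$\dashv$
\end{dfn}

The next lemma is our substitute for the commutation of ultrapowers in
\cite{Kunen73} and \cite[Lemma 2.10]{S}. We need only an inequality, and it
holds because an inner model has no more functions than $V$.

\begin{lem}\label{lem:key}
Let $j=i^U_\lambda$ and $k$ be steps with $j\ll k$, and let $f$ be an
ordinal-valued $(U,\lambda)$-function. If $k$ fixes every value of $f$, then
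$k$ fixes $[f]$. In particular, if $k$ fixes an ordinal $\xi$, then $k$ fixes
$j(\xi)$.
\end{lem}
\begin{proof}
Let $N$ be the target model of $k$. The sets $U$, $\lambda$,
$\mathrm{dom}(f)$ and $U^a$, for finite $a\subseteq\lambda$, lie in
$V_{\crit(k)}$, so $k$ fixes them and their elements. Hence $k(f)=f$, and by
elementarity $k([f])=[f]^N$, where the superscript indicates that the iterated
ultrapower given by $(U,\lambda)$ is formed in $N$. Since $N$ and $V$ compare
functions using the same ultrafilters $U^a$, the rule
\[ [g]^N\mapsto[g]\qquad
(g\in N\text{ an ordinal-valued $(U,\lambda)$-function}) \]
defines a strictly increasing map $\OR\to\OR$. So
$[f]\leq k([f])=[f]^N\leq[f]$. For the last assertion, take $f$ constant.
\end{proof}

For ordinary ultrapowers, the next lemma is due to Kunen \cite{Kunen73}; other
proofs are in Fleissner \cite{Fleissner} and Larson \cite[\S1.1]{Larson}.
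Versions for iterations appear in \cite[\S4.7]{Mitchell} and
\cite[Lemma 2.12]{S}. We claim no novelty for the statement, or for the idea of
considering a least counterexample.

\begin{lem}\label{lem:finite}
Each ordinal is moved by only finitely many terms of any given chain.
\end{lem}
\begin{proof}
It suffices to consider a chain $\langle j_n\rangle_{n<\omega}$. Suppose that
$\xi$ is the least ordinal moved by infinitely many $j_n$, and let
$j_m=i^U_\lambda$ move $\xi$. Since $\xi<j_m(\xi)$, we have $\xi=[f]$ for a
$(U,\lambda)$-function $f$ with values below $\xi$. By minimality, each value
$f(u)$ is fixed by all $j_n$ with $n\geq n_u$, for some $n_u<\omega$. By
countable completeness, $n_u$ has a constant value $n^*$ on a set of measure
one. Redefine $f$ to be $0$ off that set, which does not change $[f]$. Now
Lemma~\ref{lem:key} gives $j_n(\xi)=\xi$ for all $n>\max(m,n^*)$, a
contradiction.
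\end{proof}

We can now compose the terms of a chain, by taking direct limits along
\[ V\xrightarrow{\ j_0\ }V\xrightarrow{\ j_1\ }V\xrightarrow{\ j_2\ }\cdots. \]
Note that every structure in this system is $V$ itself. The direct limits are
not claimed to satisfy ZFC.

\begin{lem}\label{lem:compose}
For each chain $c=\langle j_\alpha\rangle_{\alpha<\tau}$ there is a commuting
system $\langle\pi_{\alpha\beta}\rangle_{\alpha\leq\beta\leq\tau}$ of
$\Delta_0$-embeddings such that $\pi_{\alpha\alpha}=\mathrm{id}$,
$\pi_{\alpha,\alpha+1}=j_\alpha$, each $\pi_{\alpha\beta}$ depends only on
$c\rest\beta$, and for every ordinal $\xi$,
\begin{equation}\label{eq:finite}
\pi_{\alpha\beta}(\xi)=(j_{\gamma_m}\circ\cdots\circ j_{\gamma_1})(\xi),
\end{equation}
where $\gamma_1<\cdots<\gamma_m$ are the $\gamma\in[\alpha,\beta)$ with
$j_\gamma(\xi)\neq\xi$. In particular, if there is no such $\gamma$ then
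$\pi_{\alpha\beta}(\xi)=\xi$.
\end{lem}
\begin{proof}
The list $\gamma_1,\ldots,\gamma_m$ is finite by Lemma~\ref{lem:finite}. We
define the maps by recursion on $\beta$.\footnote{To make this a recursion on
sets, replace $V$ by $\her_\theta$, where $\theta=(2^\rho)^+$ for a cardinal
$\rho\geq\kappa$. Every step maps $\her_\theta$ into itself, by
Fact~\ref{fact:single}(\ref{f:rep}). As $\tau\leq\kappa$, the collapsed direct
limits are contained in $\her_\theta$ too. The maps obtained for different
$\theta$ cohere, and we take their union.}

At successors, put $\pi_{\alpha,\beta+1}=j_\beta\circ\pi_{\alpha\beta}$. If
$j_\beta$ moves $\xi$, then (\ref{eq:finite}) persists with one more factor. If
$j_\beta$ fixes $\xi$, then by $m$ applications of Lemma~\ref{lem:key} it fixes
the right side of (\ref{eq:finite}), so (\ref{eq:finite}) persists with the
same factors.

Let $\beta$ be a limit. Let $(N,E)$ be the direct limit of $\beta$ copies of
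$(V,\in)$ under the maps already defined, with limit maps $\sigma_\alpha$ for
$\alpha<\beta$. As for any direct limit of $\Delta_0$-elementary maps between
extensional structures, $N$ is extensional and the $\sigma_\alpha$ are
$\Delta_0$-elementary. The $E$-predecessors of $\sigma_\alpha(x)$ form a set,
as they are the $\sigma_\gamma(y)$ with $\alpha\leq\gamma<\beta$ and
$y\in\pi_{\alpha\gamma}(x)$.

By (\ref{eq:finite}) and Lemma~\ref{lem:finite}, for each $\alpha<\beta$ and
each ordinal $\xi$, the ordinal $\pi_{\alpha\gamma}(\xi)$ is the same for all
sufficiently large $\gamma<\beta$. Call it $e_\alpha(\xi)$. Since
$\Delta_0$-embeddings commute with rank, the map
$\sigma_\alpha(x)\mapsto e_\alpha(\rank(x))$ is well-defined and strictly
increasing along $E$. So $N$ is wellfounded. Identify it with its transitive
collapse, and let $\pi_{\alpha\beta}=\sigma_\alpha$, viewed as a map into $V$.
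This is a $\Delta_0$-embedding, because $N$ is transitive.

Finally, $\sigma_\alpha(\xi)\mapsto e_\alpha(\xi)$ is a strictly increasing map
on the ordinals of $N$. It is onto $\OR$, since by Lemma~\ref{lem:finite} each
$\xi$ satisfies $e_\alpha(\xi)=\xi$ for all large $\alpha<\beta$. So it is the
identity. Thus $\pi_{\alpha\beta}(\xi)=e_\alpha(\xi)$, which gives
(\ref{eq:finite}) at $\beta$.
\end{proof}

We call the $\pi_{\alpha\beta}$ the \emph{maps of $c$}, and write
$\pi_c=\pi_{0\tau}$.

\begin{dfn}
A set is \emph{inert} iff for some $\delta<\kappa$, it is fixed by every step
above $\delta$.\hfill$\dashv$
\end{dfn}

\begin{lem}\label{lem:inert}\leavevmode
\begin{enumerate}
\item\label{i:chain} If $x$ is not inert and $\delta<\kappa$, then there is a
chain of length $\omega$ above $\delta$ all of whose terms move $x$.
\item\label{i:param} For each finite tuple $\vec p$ from $V_\kappa\cup\OR$
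there is $\delta_{\vec p}<\kappa$ such that $\vec p$ is fixed by all maps of
all chains above $\delta_{\vec p}$, and in particular by all steps above
$\delta_{\vec p}$.
\item\label{i:count} At most $\kappa$ many subsets of $\kappa$ are inert.
\end{enumerate}
\end{lem}
\begin{proof}
Part~\ref{i:chain}: Choose the terms one after another. This is possible
because each step lies in $V_\kappa$, and the steps moving $x$ have critical
points unbounded in $\kappa$.

Part~\ref{i:param}: Every ordinal is inert, by part~\ref{i:chain} and
Lemma~\ref{lem:finite}. Take $\delta=\delta_{\vec p}$ so large that it
witnesses this for the ordinals in $\vec p$, and $V_\delta$ contains the other
entries. By (\ref{eq:finite}), the maps of a chain above $\delta$ fix the
ordinals in $\vec p$. They also fix all ordinals below $\delta$, and hence all
elements of $V_\delta$.

Part~\ref{i:count}: Let $X\subseteq\kappa$ be inert. Take a normal measure $U$
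on some $\mu<\kappa$ such that $i^U_\lambda(X)=X$ for all $\lambda<\kappa$.
Since $\lambda\leq i^U_\lambda(\mu)$, we have
$X\cap\lambda=i^U_\lambda(X\cap\mu)\cap\lambda$ for all $\lambda<\kappa$. So
$X$ is determined by $(U,X\cap\mu)\in V_\kappa$.
\end{proof}

\section{Wellorders and Perfect Sets at Limits of Measurables}\label{sec:wo}

For parameters in $V_\kappa\cup\{\kappa\}$, L\"ucke and M\"uller proved
part~\ref{m:perfect} of the following theorem in \cite[Theorem 1.1]{LM}. They
obtained partial results towards the other two parts in
\cite[Theorem 1.4, Corollary 7.4]{LM}. We follow them in selecting an element
of $D$ by counting and then moving it along a tree of embeddings. The idea of
producing a descending sequence from the images of one set under infinite
iterations is Schlutzenberg's. The use of successive tails for this is closest
to his argument for $I_2$ in \cite[Theorem 3.11]{S}.

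\begin{tm}[Schlutzenberg]\label{tm:main}
Let $\kappa$ be a limit of measurable cardinals.
\begin{enumerate}
\item\label{m:perfect} If $D\subseteq\pow(\kappa)$ is
$\Sigma_1(V_\kappa\cup\OR)$ and $|D|>\kappa$, then $D$ contains the range of a
perfect embedding $\iota:{}^{\cof(\kappa)}\kappa\to\pow(\kappa)$.
\item\label{m:wo} If $D\subseteq\pow(\kappa)$ and $|D|>\kappa$, then no
wellorder of $D$ is $\Sigma_1(V_\kappa\cup\OR)$.
\item\label{m:inj} If $f\subseteq\kappa^+\times\pow(\kappa)$ is
$\Sigma_1(V_\kappa\cup\OR)$ and $C\subseteq\kappa^+$ is club, or merely
unbounded, then $f\rest C$ is not an injective function from $C$ to
$\pow(\kappa)$.
\end{enumerate}
\end{tm}

In each part, let $\vec p$ be the parameters of the $\Sigma_1$ definition in
question, and let $\delta=\delta_{\vec p}$ be as in
Lemma~\ref{lem:inert}(\ref{i:param}).

\begin{proof}[Proof of parts \ref{m:wo} and \ref{m:inj}]
Part~\ref{m:inj}: Suppose $f\rest C$ is a function on $C$. Let $\beta\in C$,
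and let $Y$ be the unique set with $(\beta,Y)\in f$. Every step $j$ with large
enough critical point fixes $\vec p$ and $\beta$, so $(\beta,j(Y))\in f$, and so
$j(Y)=Y$. Thus all values of $f\rest C$ are inert. By
Lemma~\ref{lem:inert}(\ref{i:count}), $f\rest C$ is not injective.

Part~\ref{m:wo}: Suppose $<^*$ is a wellorder of $D$ which is $\Sigma_1$ in
$\vec p$. A $\Delta_0$-embedding $\pi$ which fixes $\vec p$ preserves $<^*$. It
therefore restricts to a strictly increasing map of the wellorder $(D,<^*)$
into itself, and so $Y\leq^*\pi(Y)$ for all $Y\in D$.

By Lemma~\ref{lem:inert}, there are $X\in D$ and a chain
$\langle j_n\rangle_{n<\omega}$ above $\delta$ all of whose terms move $X$. So
$X<^*j_n(X)$ for every $n$. Applying $\pi_{n+1,\omega}$, we get
\[ \pi_{n+1,\omega}(X)\ <^*\ \pi_{n+1,\omega}(j_n(X))\ =\ \pi_{n\omega}(X). \]
Thus $\langle\pi_{n\omega}(X)\rangle_{n<\omega}$ is an infinite descending
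sequence, a contradiction.
\end{proof}

For part~\ref{m:perfect} we need to move a set in $\kappa$ many distinguishable
ways. The following lemma does the job of the successor step in
\cite[Lemma 2.1]{LM}. We compare all the images with one fixed set $Z$.

\begin{lem}\label{lem:split}
Suppose $Y\subseteq\kappa$ is not inert. Then for unboundedly many
$\mu<\kappa$, there are $Z\subseteq\kappa$ and steps $j_\xi$, for $\xi<\kappa$,
each with critical point $\mu$, such that the ordinals $\Delta(j_\xi(Y),Z)$
are defined, pairwise distinct and below $\kappa$.
\end{lem}
\begin{proof}
The ordinal $\kappa$ is inert and $Y$ is not. So for unboundedly many
$\mu<\kappa$ there is a normal measure $U$ on $\mu$ such that the steps
$i_\lambda=i^U_\lambda$, for $0<\lambda<\kappa$, all fix $\kappa$, but do not
all fix $Y$. Let $Z=i^U_\kappa(Y)\cap\kappa$. By
Fact~\ref{fact:single}(\ref{f:add}), these steps satisfy
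$i_\lambda\circ i^U_\kappa=i^U_{\lambda+\kappa}=i^U_\kappa$, so they all fix
$Z$. Hence $Y\neq Z$. Let $\gamma=\Delta(Y,Z)$. Since $Y\cap\mu=Z\cap\mu$, we
have $\mu\leq\gamma<\kappa$, and so
\[ \Delta(i_\lambda(Y),Z)=i_\lambda(\gamma)\in[\lambda,\kappa)
\qquad(0<\lambda<\kappa). \]
If $\nu\in(\gamma,\kappa)$ is inaccessible, then by
Fact~\ref{fact:single}(\ref{f:bound}), the set
$\{i_\lambda(\gamma)\mid 0<\lambda<\nu\}$ is an unbounded subset of $\nu$, so
it has size $\nu$. Such $\nu$ are cofinal in $\kappa$. So $i_\lambda(\gamma)$
takes $\kappa$ many values, and we choose one step $i_\lambda$ for each value.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tm:main} part~\ref{m:perfect}]
Let $\eta=\cof(\kappa)$, and let $\langle\kappa_\alpha\rangle_{\alpha<\eta}$ be
increasing and cofinal in $\kappa$, with $\kappa_0\geq\delta$. The chains $c$
of length ${<}\eta$ lie in $V_\kappa$, so there are only $\kappa$ many of them,
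and each $\pi_c$ is injective. So by Lemma~\ref{lem:inert}(\ref{i:count}), we
can fix $X\in D$ which is not sent to an inert subset of $\kappa$ by any of
these maps $\pi_c$.

By recursion on the length of $s\in{}^{<\eta}\kappa$ we choose $\mu_s$, $Z_s$,
steps $j_{s,\xi}$ and ordinals $\gamma_{s,\xi}<\kappa$, for $\xi<\kappa$. When
we reach $s$, the sequence
\[ c_s=\langle j_{s\restriction\beta,s(\beta)}\rangle_{\beta<\lh(s)} \]
will be a chain above $\delta$. So $Y_s=\pi_{c_s}(X)$ belongs to $D$, and it is
not inert. Apply Lemma~\ref{lem:split} to $Y_s$ to obtain $\mu_s$, $Z_s$ and
$\langle j_{s,\xi}\rangle_{\xi<\kappa}$, and let
$\gamma_{s,\xi}=\Delta(j_{s,\xi}(Y_s),Z_s)$. As $\lh(s)<\cof(\kappa)$, we may
take $\mu_s$ so large that
\[ \kappa_{\lh(s)}<\mu_s,\qquad c_s\in V_{\mu_s},\qquad
\gamma_{s\restriction\beta,s(\beta)}<\mu_s\ \text{ for all }\beta<\lh(s). \]
The first two conditions ensure that we continue to get chains above $\delta$.

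For $x\in{}^\eta\kappa$, define $c_x$ by the same formula, and put
$\iota(x)=\pi_{c_x}(X)$. Since $c_x$ is a chain above $\delta$, we have
$\iota(x)\in D$. Let $\alpha<\eta$ and $s=x\rest\alpha$. Then
$\iota(x)=\pi_{\alpha\eta}(Y_s)$, where $\pi_{\alpha\eta}$ is the map of $c_x$.
By (\ref{eq:finite}), this map fixes all ordinals below $\mu_s$, so
\begin{equation}\label{eq:agree}
\iota(x)\cap\mu_s=Y_s\cap\mu_s.
\end{equation}
As $\mu_s>\kappa_\alpha$, it follows that $\iota$ is continuous. Now let
$s'=x\rest(\alpha+1)$. Then $Y_{s'}=j_{s,x(\alpha)}(Y_s)$ and
$\gamma_{s,x(\alpha)}<\mu_{s'}$, so (\ref{eq:agree}) for $s'$ gives
\begin{equation}\label{eq:decode}
\Delta(\iota(x),Z_s)=\gamma_{s,x(\alpha)}.
\end{equation}

We claim that if $\iota(y)\cap\mu_s=\iota(x)\cap\mu_s$, then $y\rest\alpha=s$.
Let $\beta<\alpha$, and suppose inductively that $y\rest\beta=x\rest\beta=t$.
Since $\gamma_{t,x(\beta)}<\mu_s$, applying (\ref{eq:decode}) at $\beta$ to both
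$y$ and $x$ gives
\[ \gamma_{t,y(\beta)}=\Delta(\iota(y),Z_t)=\Delta(\iota(x),Z_t)
=\gamma_{t,x(\beta)}. \]
So $y(\beta)=x(\beta)$, proving the claim. As $x$ and $\alpha$ were arbitrary,
$\iota$ is injective and its inverse is continuous on $\rg(\iota)$.
\end{proof}

\begin{rem}
In the proof of part~\ref{m:wo}, the hypotheses on $D$ served only to provide a
non-inert element. So every member of the field of a
$\Sigma_1(V_\kappa\cup\OR)$ wellorder is inert, whether or not it is a subset
of $\kappa$.
\end{rem}

\section{Questions}\label{sec:questions}

Schlutzenberg \cite[Theorem 3.11]{S} proves analogues of parts~\ref{m:perfect}
and~\ref{m:wo} at a cardinal $\lambda$ where $I_2$ holds, with $V_\lambda$
itself allowed as a parameter. The proof of Lemma~\ref{lem:key} does not apply
there, since the extender of one embedding does not lie below the critical
point of the next. Can those results also be obtained by composing
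$\Delta_0$-embeddings, without appeal to the wellfoundedness of linear
iterations which use several extenders?

\end{document}
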